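\documentclass[12pt]{amsart}
\usepackage{amssymb,a4wide,hyperref}

\newcommand{\A}{\mathbb{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bs}{\backslash}
\newcommand{\aaa}{\mathfrak{a}}
\newcommand{\uuu}{\mathfrak{u}}
\newcommand{\Hecke}{\mathcal{H}}
\newcommand{\PW}{\mathcal{P}}
\newcommand{\PE}{\mathfrak{P}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\idem}{\mathbf{e}}
\newcommand{\iii}{\mathrm{i}}
\newcommand{\disc}{\mathrm{disc}}
\newcommand{\dist}{\textup{-dist}}
\newcommand{\type}{\textup{-type}}
\newcommand{\abs}[1]{\left|#1\right|}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\sprod}[2]{\langle#1,#2\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Speh}{Speh}
\DeclareMathOperator{\Lie}{Lie}
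\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title[Bounds for the distinguished spectrum of $\Sp_{2n}$]
{A short proof of the Lapid--Offen bounds for the distinguished spectrum of $\Sp_{2n}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\setcounter{tocdepth}{1}

\begin{abstract}
Lapid and Offen bounded, from above and from below, the part of the automorphic
spectrum of $\Sp_{2n}$ that is distinguished by $\Sp_n\times\Sp_n$. We prove both
bounds without intertwining periods and without entering the residue calculus behind
Langlands's spectral decomposition. A trace computation locates the support of the
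period, and a convolution operator separates this support from any other spectral
parameter.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fix a number field $F$ with adele ring $\A$, and consider the symplectic group
$G=\Sp_{2n}$ of rank $2n$ with its subgroup $H=\Sp_n\times\Sp_n$. The period
\[
\int_{H(F)\bs H(\A)}\varphi(h)\,dh
\]
vanishes on cusp forms \cite{AGR}, and on the rest of the automorphic spectrum it need
not converge. Lapid and Offen \cite{LO} therefore evaluate it on pseudo Eisenstein
series. They define the distinguished spectrum $L^2_{H\dist}$ as the orthogonal
complement of those series all of whose translates have period zero.

Their main result \cite[Theorem 8.4]{LO} is an upper bound for this space. Only Levi
subgroups $\GL_{2m_1}\times\dots\times\GL_{2m_l}\times\Sp_{2m}$ can contribute. The
discrete representations on the linear factors must be distinguished by symplectic
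groups, and the cuspidal support on the last factor must lie on certain affine
subspaces. They also prove a lower bound \cite[Theorem 8.11]{LO}: the space contains
residual representations from the descent construction of Ginzburg--Rallis--Soudry.
The purpose of this paper is to give a short proof of both statements (Theorems
\ref{thm: upper} and \ref{thm: lower}).

The proof in \cite{LO} follows the method of \cite{JLR,LR}, and it has since been
carried over to unitary groups \cite{WX}. It rests on an exact formula for the period
of a pseudo Eisenstein series. To obtain the formula, one reduces the double cosets
$P\bs G/H$ to minimal ones along a graph, and proves the convergence of the associated
intertwining periods by induction along that graph. To deduce the upper bound, one then
goes through Chapter V of \cite{MW} again with a modified filtration.

Our starting point is that only the \emph{support} of the period matters, and that the
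support can be read from the innermost integral of the unfolding. For this one needs a
modulus character. We compute it for all relevant double cosets at once, as a trace on
$\Lie G=\Sym^2F^{4n}$. No reduction of double cosets is needed, and intertwining
periods never arise. Given a spectral parameter outside the support, we then construct
a test function which annihilates the period but not that parameter. Since this is an
ordinary convolution operator, its effect on $L^2$ is clear from the \emph{statement}
of Langlands's theorem. The same test functions isolate the cuspidal datum in the
lower bound.

The test functions are made by playing Hecke operators against archimedean multipliers.
This device is due to Lindenstrauss--Venkatesh \cite{LV} and
Beuzart-Plessis--Liu--Zhang--Zhu \cite{BLZZ}, who use it to remove Eisenstein series
from trace formulas. It requires Arthur's multiplier theorem, which has an elementary
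proof \cite{De} and is the only input to our upper bound that is not used in
\cite{LO}. We keep several steps of \cite{LO} and reprove them: the unfolding, the
continuity of the symplectic period on $\GL_{2m}$, the concluding count of blocks, and
the use of the Langlands quotient in the lower bound. We do not recover their period
formula. For related vanishing results on regularized periods see \cite{CC}.

After fixing notation and listing the results that we quote (\S\ref{sec: notation}), we
compute stabilizers and modulus characters (\S\ref{sec: cosets}) and determine the
support of the period (\S\ref{sec: periods}). The passage to the $L^2$-spectrum is in
\S\ref{sec: spectrum}. One fact about $\GL_{2m}$ is proved in \S\ref{sec: GL}, and the
two bounds are deduced in \S\ref{sec: main}.

\section{Notation and preliminaries}\label{sec: notation}

\subsection{General notation}
Let $V$ be a symplectic space of dimension $4n$ over $F$ and let $G=\Sp(V)$. Put
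\[
X=\{x\in G(F):x^2=1,\ \tr x=0\}.
\]
The eigenspaces of any $x\in X$ are non-degenerate of dimension $2n$, so $X$ is a single
conjugacy class. We write $Q_x$ for the centralizer of $x$ in a subgroup $Q$. Fix
$\epsilon\in X$ and let $H=G_\epsilon$.

Fix a Borel subgroup $B$, a maximal split torus $T\subset B$ and the standard maximal
compact subgroup $K$ of $G(\A)$. The symbols $A_M$, $\aaa_M$, $M(\A)^1$, $H_P$,
$\delta_P$, $\rho_P$ have their usual meaning, and $[M]=A_MM(F)\bs M(\A)$. A standard
parabolic subgroup $P=M\ltimes U$ corresponds to a decomposition
\[
V=V_1\oplus\dots\oplus V_k\oplus V_0\oplus V_{-k}\oplus\dots\oplus V_{-1},
\qquad M=\GL(V_1)\times\dots\times\GL(V_k)\times\Sp(V_0),
\]
in which $V_{-i}$ is dual to $V_i$. Let $n_i=\dim V_i$. We identify
$\lambda\in\aaa_{M,\C}^*=\C^k$ with the character $\prod_i\abs{\det g_i}^{\lambda_i}$.

A \emph{cuspidal datum} $(M,\pi)$ consists of a standard Levi subgroup and an irreducible
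cuspidal representation of $M(\A)$ trivial on $A_M$. A \emph{point} is a triple
$z=(M,\pi,\lambda)$ with $\lambda\in\aaa_{M,\C}^*$. We call $M$, $(M,\pi)$ and $z$
\emph{linear} if $V_0=0$. In that case $\pi=\pi_1\otimes\dots\otimes\pi_k$, and the
conjugates of $z$ are obtained by permuting the $(\pi_i,\lambda_i)$ and replacing some of
them by $(\pi_i^\vee,-\lambda_i)$.

Let $I(\pi)$ be the space of $K$-finite functions $\varphi$ on $U(\A)M(F)\bs G(\A)$ such
that every $\delta_P^{-1/2}\varphi(\cdot\,g)$ is a $\pi$-isotypic cusp form on $M(\A)$.
Let $\Hecke$ be the algebra of bi-$K$-finite functions in $C_c^\infty(G(\A))$. Its action
on the functions $\varphi\,e^{\sprod\lambda{H_P}}$ by right convolution makes $I(\pi)$ an
$\Hecke$-module, denoted $I(\pi,\lambda)$ or $I(z)$.

\subsection{Pseudo Eisenstein series}
Throughout, $R$ is any number that is sufficiently large in terms of $G$. Let
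$\PW(M,\pi)$ be the space of holomorphic maps $\lambda\mapsto\phi[\lambda]$ from the tube
$\norm{\Re\lambda}<R$ to a finite-dimensional subspace of $I(\pi)$ which are
$O((1+\norm\lambda)^{-N})$ for all $N$. Put
\[
\phi(g)=\int_{\iii\aaa_M^*}\phi[\lambda](g)e^{\sprod\lambda{H_P(g)}}\,d\lambda,
\qquad
\theta_\phi(g)=\sum_{\gamma\in P(F)\bs G(F)}\phi(\gamma g).
\]
The contour may be shifted within the tube. For $f\in\Hecke$ we have
$f\theta_\phi=\theta_{f\phi}$, where $(f\phi)[\lambda]=I(\pi,\lambda)(f)\phi[\lambda]$.
We need one standard estimate (cf.\ \cite[II.1.10]{MW}).

\begin{lemma}\label{lem: bounded}
The function $\sum_{\gamma\in P(F)\bs G(F)}\abs{\phi(\gamma g)}$ is bounded.
\end{lemma}

\begin{proof}
A contour shift and the rapid decay of cusp forms give
$\abs{\phi(g)}\ll e^{-\frac R2\norm{H_B(g)}}$ when the $M$-component of $g$ lies in a
Siegel set. Hence our sum is
$\ll\sum_{\gamma\in B(F)\bs G(F)}e^{-\frac R2\norm{H_B(\gamma g)}}$. Let
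$\abs g=\inf_{\gamma\in G(F)}\norm{\gamma g}$ for a height $\norm\cdot$ on $G(\A)$. Since
$B(F)\bs B(\A)^1$ is compact, there is $c>0$ such that
$\abs g^c\ll e^{\norm{H_B(\gamma g)}}$ for all $\gamma$. Thus, for $R\ge12\norm{\rho_B}$
the sum is
\[
\ll\abs g^{-cR/4}\sum_{\gamma\in B(F)\bs G(F)}e^{\sprod{3\rho_B}{H_B(\gamma g)}}.
\]
The last series is a convergent Eisenstein series. It has moderate growth and does not
depend on $R$.
\end{proof}

Let $\PE$ be the span of the $\theta_\phi$ for all cuspidal data. Following \cite{LO}, set
\[
\PE^\circ=\Big\{\theta\in\PE:\int_{[H]}\theta(hg)\,dh=0\text{ for all }g\in G(\A)\Big\},
\qquad L^2_{H\dist}([G])=(\PE^\circ)^\perp,
\]
and $L^2_{\disc,H\dist}=L^2_{H\dist}\cap L^2_{\disc}$. The space $\PE^\circ$ is stable
under $\Hecke$. The same definitions apply to the pair $(\GL_{2m},\Sp_m)$.

\subsection{Quoted results}

\subsubsection*{\textup{(A)} The spectral decomposition \textup{\cite[II.2.4, V.3, VI.2]{MW}}}
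The space $L^2([G])$ is the Hilbert sum, over the conjugacy classes of cuspidal data, of
the closed spans $L^2_{[M,\pi]}$ of the $\theta_\phi$ belonging to the class. For a
standard Levi subgroup $L$ we have $L^2_{\disc}([L])=\widehat\bigoplus_c\VV_c$. Here $c$
runs over the $L$-conjugacy classes of points $(M,\pi,\mu)$ with $M\subset L$ and
$\mu\in(\aaa_M^L)^*$, and $\VV_c$ is the part with cuspidal support $c$. Its irreducible
constituents are subquotients of the representation of $L(\A)$ induced from $(\pi,\mu)$.

For a closed invariant subspace $\VV$ of $L^2_{\disc}([L])$, let $\EE_L(\VV)$ be the
closed span of the wave packets $\int_{\iii\aaa_L^*}E(\varphi(\nu),\nu)\,d\nu$ with
$\varphi(\nu)\in\Ind\VV$. Then $L^2([G])$ is the Hilbert sum of the spaces $\EE_L(\VV_c)$,
with $(L,c)$ taken up to conjugacy. The space $\EE_L(\VV_c)$ lies in $L^2_{[M,\pi]}$, and
it is unitarily equivalent to a subrepresentation of
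$\int^\oplus_{\iii\aaa_L^*}\Ind(\VV_c,\nu)\,d\nu$.

\subsubsection*{\textup{(B)} The discrete spectrum of $\GL_N$}
It is the multiplicity free sum of the representations $\Speh(\tau,r)$, where $r\mid N$
and $\tau$ is cuspidal on $\GL_{N/r}$. The cuspidal datum of $\Speh(\tau,r)$ is
$\tau^{\otimes r}$ \cite{MW89}. If $r$ is even, the period over $\Sp_{N/2}$ does not
vanish identically on $\Speh(\tau,r)$ \cite{Of}.

\subsubsection*{\textup{(C)} Periods of cusp forms}
For each of the pairs
\[
(\Sp_{a+b},\Sp_a\times\Sp_b)\ \ (a+b\ge1),\quad(\GL_{2a},\Sp_a),\quad
(\GL_{a+b},\SL_a\times\SL_b)\ \ (a\ne b,\ a+b\ge2),
\]
the cusp forms on the first group have period zero over the second \cite{AGR,JR}. For a
cusp form $\varphi$ on $[\GL_{2a}]$ and any $s$, the integral
\[
\Lambda_s(\varphi)=\int\varphi(\diag(g^+,g^-))\abs{\det g^+/\det g^-}^{-s}\,dg^+dg^-
\]
over $\GL_a(F)^2\bs(\GL_a(\A)^2\cap\GL_{2a}(\A)^1)$ converges absolutely. It defines a
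continuous form on the smooth vectors of any cuspidal representation \cite[\S2]{FJ}.

\subsubsection*{\textup{(D)} Rigidity}
If $z,z'$ are linear points and $I(z),I(z')$ have the same Satake parameters at almost
all places, then $z$ and $z'$ are conjugate. Indeed, these parameters determine those of
$\boxplus_i(\pi_i\abs\det^{\lambda_i}\boxplus\pi_i^\vee\abs\det^{-\lambda_i})$ on
$\GL_{4n}$, and hence its summands \cite[Theorem 4.4]{JS}.

\subsubsection*{\textup{(E)} Multipliers \textup{\cite[Theorem III.4.2]{Ar}, \cite{De}}}
Let $\mathfrak t$ be the real span of the coroots in a Cartan subalgebra of the
complexified Lie algebra of $G(F_\infty)$, and let $W_\infty$ be the Weyl group. Let
$\mathcal A$ be the algebra of functions on $\mathfrak t_\C^*$ generated by the
polynomials and the $e^{\sprod\cdot Y}$, $Y\in\mathfrak t$. For
$\gamma\in\mathcal A^{W_\infty}$ and a bi-$K_\infty$-finite
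$f\in C_c^\infty(G(F_\infty))$ there is another such function $f_\gamma$ with
\[
\Pi(f_\gamma)=\gamma(\xi_\Pi)\Pi(f)
\]
for every irreducible admissible $\Pi$ with infinitesimal character $\xi_\Pi$. The
archimedean component of $I(\pi,\lambda)$ has infinitesimal character $\xi_\pi+\lambda$,
where $\aaa_M^*\subset\mathfrak t^*$. It is irreducible for generic $\lambda$, so by
continuity the identity holds for it for all $\lambda$.

\section{Double cosets}\label{sec: cosets}

The map $\eta\mapsto\eta\epsilon\eta^{-1}$ identifies $P(F)\bs G(F)/H(F)$ with the set of
$P(F)$-orbits in $X$. The first lemma is well known (cf.\ \cite[Lemma 4.1]{Spr} and
\cite[\S4]{LR}). On Lie algebras we write $x$ for $\operatorname{Ad}x$.

\begin{lemma}\label{lem: orbits}
Every $P(F)$-orbit in $X$ contains an element $x$ normalizing $T$. If such an $x$ does not
normalize $M$, then $P_x$ has a normal unipotent subgroup whose image in $M=P/U$ is the
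unipotent radical of a proper parabolic subgroup of $M$.
\end{lemma}

\begin{proof}
Let $x\in X$. By the Bruhat decomposition the $x$-stable group $B\cap xBx$ is
$T'\ltimes N'$, where $T'$ is a maximal split torus of $G$ and $N'$ is unipotent. There is
a unique $u\in N'(F)$ with $xT'x=uT'u^{-1}$, and uniqueness forces $xux=u^{-1}$. Hence $x$
normalizes $u^{1/2}T'u^{-1/2}$. This torus is $B(F)$-conjugate to $T$, which gives the
first claim.

Suppose that $x$ normalizes $T$ but not $M$. Then $M\cap xPx$ is a proper parabolic
subgroup of $M$, with unipotent radical $U'=M\cap xUx$. The unipotent radical
$N=U'(U\cap xPx)$ of $P\cap xPx$ is $x$-stable, and $N_x$ is normal in $P_x$. For
$Y\in\Lie U'$ we have $Y+xY\in\Lie N_x$ and $xY\in\Lie U$. So $N_x$ maps onto $U'$.
\end{proof}

Now let $x\in X$ normalize $M$. Both factors of $P\cap xPx=M\ltimes(U\cap xUx)$ are
$x$-stable, so $P_x=M_x\ltimes U_x$. The $V_i$ are the weight spaces of the connected
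center of $M$. Therefore $xV_i=V_{\sigma(i)}$ for an involution $\sigma$ with
$\sigma(-i)=-\sigma(i)$. If $\sigma(i)=i$, let $V_i^\pm$ be the eigenspaces of $x$ in
$V_i$. The group $M_x$ is the product of $\Sp(V_0^+)\times\Sp(V_0^-)$ and the following
groups, where $i>0$.
\begin{itemize}
\item If $\sigma(i)=-i$: the symplectic group of the form $\sprod v{xv'}$ on $V_i$.
\item If $\sigma(i)=\pm j$ with $j>i$: the graph of an isomorphism
$\GL(V_i)\to\GL(V_j)$. In suitable bases it is $g\mapsto g$ for the sign $+$ and
$g\mapsto{}^tg^{-1}$ for the sign $-$.
\item If $\sigma(i)=i$: the group $\GL(V_i^+)\times\GL(V_i^-)$.
\end{itemize}
In the last case put $d_i=\dim V_i^+-\dim V_i^-$ and $s_i=\sum_{j>i,\,\sigma(j)=j}d_j$.
Let $\chi_x$ be the character $\delta_{P_x}\delta_P^{-1/2}$ of $M_x(\A)$.

The next lemma replaces the reduction to standard representatives and the root count of
\cite[\S3]{LO}. Traces of an involution on root spaces are used for a similar purpose in
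\cite{GO}.

\begin{lemma}\label{lem: modulus}
Suppose that $V_0=0$ and that $\sigma(i)\ne-i$ for all $i>0$. Then $\sum d_i=0$, and for
$m=(g_1,\dots,g_k)\in M_x(\A)$ we have
\[
\chi_x(m)=\prod_{0<i<\abs{\sigma(i)}}\abs{\det g_i}
\prod_{0<i=\sigma(i)}\abs{\det g_i}^{\frac12}
\abs{\frac{\det g_i^+}{\det g_i^-}}^{s_i+\frac{d_i}2}.
\]
\end{lemma}

\begin{proof}
We have $2\sum d_i=\tr x=0$. The character $\chi_x^2$ is the absolute value of an algebraic
character of the connected group $M_x$, whose differential at $Y=(Y_i)\in\Lie M_x$ is
$2\tr(Y|\uuu_x)-\tr(Y|\uuu)$. Write $\uuu=\mathfrak v\oplus\mathfrak w$, where
$\mathfrak v=\uuu\cap x\uuu$, $\mathfrak w=\uuu\cap x\bar\uuu$ and $\bar\uuu$ is opposite
to $\uuu$. The $M_x$-module $x\mathfrak w=\bar\uuu\cap x\uuu$ is both isomorphic and dual
to $\mathfrak w$, so $\tr(Y|\mathfrak w)=0$. Since $\frac12(1+x)$ projects $\mathfrak v$
onto $\uuu_x$, the differential is $\tr(x\circ Y|\mathfrak v)$.

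Under the identification $\Lie G=\Sym^2V$,
\[
\uuu=\bigoplus_{i>0}\Sym^2V_i\ \oplus\bigoplus_{0<i<j}
\big((V_i\otimes V_j)\oplus(V_i\otimes V_{-j})\big).
\]
The space $\mathfrak v$ is the sum of those summands that $x$ maps into $\uuu$, and only
the $x$-stable summands contribute to the trace. They are of three kinds.
\begin{itemize}
\item $V_i\otimes V_{\sigma(i)}$ with $i<\abs{\sigma(i)}$. Identifying $V_{\sigma(i)}$ with
$V_i$ by $x$, we see that $x$ acts as the flip. The trace is $2\tr Y_i$.
\item $\Sym^2V_i$ with $\sigma(i)=i$. Differentiating
$\tr\Sym^2g=\frac12((\tr g)^2+\tr g^2)$ along $g=xe^{tY_i}$ gives
$d_i\tr(xY_i)+\tr Y_i$.
\item $V_i\otimes V_{\pm j}$ with $i<j$ both fixed by $\sigma$. The traces are
$d_j\tr(xY_i)\pm d_i\tr(xY_j)$, and their sum is $2d_j\tr(xY_i)$.
\end{itemize}
Here $xY_i$ is a product of endomorphisms of $V_i$, so $\tr(xY_i)=\tr Y_i^+-\tr Y_i^-$.
Adding the contributions gives the formula.
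\end{proof}

\section{$H$-periods of pseudo Eisenstein series}\label{sec: periods}

\subsection{The support of the period}

\begin{definition}\label{def: pattern}
Let $(M,\pi)$ be linear. A \emph{pattern} $p$ for $(M,\pi)$ consists of a partition of
$\{1,\dots,k\}$ into pairs and singletons, a sign for each pair, and a number
$d_i\in\{0,\pm1\}$ for each singleton $i$. We require that $\sum d_i=0$ and that the
conditions in the middle column below hold, where $s_i$ is the sum of the $d_j$ over the
singletons $j>i$.
\[
\begin{array}{l|l|l}
\text{part}&\text{condition}&\text{equation}\\\hline
\text{pair $i<j$, sign $+$}&\pi_j\simeq\pi_i^\vee&\lambda_i+\lambda_j=1\\
\text{pair $i<j$, sign $-$}&\pi_j\simeq\pi_i&\lambda_i-\lambda_j=1\\
\text{singleton, $d_i=0$}&\text{$n_i$ even, $\Lambda_{s_i}\ne0$ on $\pi_i$}&\lambda_i=1/2\\
\text{singleton, $d_i=\pm1$}&\text{$n_i=1$, $\pi_i$ trivial}&\lambda_i=1+d_is_i
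\end{array}
\]
The last column defines an affine subspace $S_p$ of $\aaa_{M,\C}^*$. Let $Z(M,\pi)$ be the
union of the finitely many $S_p$. If $M$ is not linear, put $Z(M,\pi)=\emptyset$. A point
is \emph{of $H$-type} if it is conjugate to some $(M,\pi,\lambda)$ with
$\lambda\in Z(M,\pi)$.
\end{definition}

\begin{proposition}\label{prop: support}
Let $(M,\pi)$ be a cuspidal datum.
\begin{enumerate}
\item If $\phi\in\PW(M,\pi)$ vanishes at all points of $Z(M,\pi)$ in the tube, then
$\theta_\phi\in\PE^\circ$.
\item If $q$ is a polynomial on $\aaa_{M,\C}^*$ and $\int_{[H]}\theta_{q\phi}=0$ for all
$\phi\in\PW(M,\pi)$, then $q$ vanishes on $Z(M,\pi)$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Since $[H]$ has finite volume, Lemma \ref{lem: bounded} justifies the unfolding
\begin{equation}\label{eq: unfold}
\int_{[H]}\theta_\phi(hg)\,dh=\sum_x\int_{P_x(\A)\bs G_x(\A)}\Phi_x(h\eta_xg)\,dh,
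\qquad\Phi_x(g)=\int_{P_x(F)\bs P_x(\A)}\phi(bg)\,db.
\end{equation}
Here $x=\eta_x\epsilon\eta_x^{-1}$ runs over representatives of the $P(F)$-orbits in $X$,
and $db$ is a left Haar measure. The whole expression converges absolutely. It is enough
to show that $\Phi_x(g)=0$ whenever its integral converges absolutely.

Choose $x$ as in Lemma \ref{lem: orbits}. If $x$ does not normalize $M$, integrate first
over the normal subgroup provided by that lemma. The result is zero by cuspidality. If $x$
normalizes $M$, then
\[
\Phi_x(g)=\int_{M_x(F)\bs M_x(\A)}\delta_P(m)^{-\frac12}\phi(mg)\chi_x(m)^{-1}\,dm.
\]
Suppose that $V_0\ne0$, or that for some $i>0$ either $\sigma(i)=-i$, or $\sigma(i)=i$ with
$d_i\ne0$ and $n_i>1$. Then by (C) the integral over a semisimple normal subgroup of $M_x$
already vanishes.

Each remaining $x$ determines a partition into signed pairs and singletons, with numbers
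$d_i\in\{0,\pm1\}$ of sum zero. Write $M_x(\A)=A\times M^1$, where $A=A_M\cap M_x(\A)$ and
$M^1=M(\A)^1\cap M_x(\A)$. By Lemma \ref{lem: modulus}, the linear form
\[
\ell_x(\varphi)=\int_{M_x(F)\bs M^1}\varphi(m)\chi_x(m)^{-1}\,dm
\]
on $\pi$ is a tensor product of Petersson pairings, of forms $\Lambda_{s_i}$, and of
integrals of characters over $F^*\bs\A^1$. So $\ell_x\ne0$ exactly when the middle column
of Definition \ref{def: pattern} holds, that is, when $x$ determines a pattern. By the same
lemma, the last column describes the set $S_x$ of those $\lambda$ which agree with $\chi_x$
on $A$. Let $\lambda_x$ be the point of $S_x$ closest to the origin. It is real and bounded
in terms of $n$, so it lies in the tube. Fourier inversion on $A$ gives
\begin{equation}\label{eq: inner}
\Phi_x(g)=\int_{\lambda\in S_x,\ \Re\lambda=\lambda_x}
\ell_x\big(\phi[\lambda](\cdot\,g)\big)e^{\sprod\lambda{H_P(g)}}\,d\lambda.
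\end{equation}
(The integrals over $A$ and $M^1$ separate, since $\phi$ is a finite sum of products of a
function of $H_P$ and an element of $I(\pi)$.) This proves (1).

(2) Every pattern $p$ comes from some $x$. Namely, let $x$ interchange $V_i$ and
$V_{\pm j}$ for each pair with sign $\pm$, let it act on $V_i$ as an involution of trace
$d_i$ for each singleton, and extend it to $V$ by duality. Take this $x$ as one of the
representatives in \eqref{eq: unfold}, and form the functions $\Phi_y$ for $q\phi$.

If $\kappa$ is a $K$-finite function on $P(\A)\bs G(\A)$, then $\kappa\phi\in\PW(M,\pi)$.
Hence
\[
\sum_y\int_{P_y(\A)\bs G_y(\A)}\kappa(h\eta_y)\Phi_y(h\eta_y)\,dh=0.
\]
The left-hand side is the integral of $\kappa$ against a finite complex measure on the
compact space $P(\A)\bs G(\A)$. The $\kappa$ are dense in the continuous functions, so this
measure is zero. Its $y$-th term is carried by the $H(\A)$-orbit of $\eta_y$. For $y\ne x$
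this orbit differs from that of $\eta_x$. Indeed, $P_x$ is an extension of a product of
general linear groups by a unipotent group, so $H^1(F,P_x)=1$, and an element of $X$ that
is $P(\A)$-conjugate to $x$ is $P(F)$-conjugate to it.

Thus the $x$-th term vanishes by itself. As $\Phi_x$ is continuous by \eqref{eq: inner}, we
get $\Phi_x(\eta_x)=0$. Take $\phi[\lambda]=\beta(\lambda)\varphi$, where
$\ell_x(\varphi(\cdot\,\eta_x))\ne0$ and $\beta$ is an arbitrary Paley--Wiener function.
Then \eqref{eq: inner} shows that $q$ vanishes on $S_x=S_p$.
\end{proof}

\subsection{Comparison of definitions}\label{sec: compare}
In \cite[\S6.3, \S8.1]{LO} the notion of $H$-type is defined by means of an expansion
\[
\int_{[H]}\theta_\phi=\sum_{\mathfrak S}
\int_{\lambda\in\mathfrak S_\C,\ \Re\lambda=\lambda_{\mathfrak S}}
J_{\mathfrak S}(\phi[\lambda],\lambda)\,d\lambda
\]
over finitely many affine subspaces. The role of $Z(M,\pi)$ is played there by the union
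$Z'$ of those $\mathfrak S_\C$ for which $J_{\mathfrak S}$ is not identically zero on the
space induced from $\pi$. The two sets are equal. Any polynomial vanishing on $Z'$
satisfies the hypothesis of Proposition \ref{prop: support}(2), so $Z(M,\pi)\subset Z'$.
Conversely, $J_{\mathfrak S}$ is by definition a sum of integrals which have $\ell_x$ as an
inner integral, for elements $x$ with $S_x=\mathfrak S_\C$. So $Z'\subset Z(M,\pi)$.

\begin{remark}
By \cite{FJ}, $\Lambda_s\ne0$ on $\pi_i$ if and only if $L(\cdot,\pi_i,\wedge^2)$ has a pole
at $1$ and the completed $L$-function of $\pi_i$ is non-zero at $\frac12+s$. The second
condition is automatic when $s$ is a non-zero integer. The explicit list in
\cite[\S4.6]{LO}, which is repeated in the proof of their Theorem 8.4, has $\Lambda_0$ in
place of $\Lambda_{s_i}$. This makes no difference unless $\pi$ contains both the trivial
character and a factor of symplectic type with vanishing central value. In that case the
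twist has to be included in order to describe $Z'$. For example, if $\pi_2$ is such a
factor, then $d=(1,0,-1)$ is a pattern for $1\otimes\pi_2\otimes1$, and so
$(0,\frac12,1)\in Z'$. We follow the definition by $Z'$, in terms of which their theorem is
stated.
\end{remark}

\section{The distinguished spectrum}\label{sec: spectrum}

In this section $\idem$ denotes the idempotent attached to a finite set of $K$-types. The
following lemma adapts the construction of \cite{LV,BLZZ} to affine subspaces.

\begin{lemma}\label{lem: separate}
Let $z$ be a linear point. Let $\mathcal Z$ be a finite union of sets of the form
$\{(M',\pi',\lambda):\lambda\in S\}$, where $M'$ is linear and $S$ is a complex affine
subspace. Suppose that $\mathcal Z$ contains no conjugate of $z$. Then there is
$f\in\idem\Hecke\idem$ which acts as $0$ on $I(z')$ for all $z'\in\mathcal Z$, and as
$\idem$ on $I(z')$ for all conjugates $z'$ of $z$.
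\end{lemma}

\begin{proof}
Some $f_0\in\idem\Hecke\idem$ has the second property. Indeed, the sum of the spaces
$\idem I(z')$ over the conjugates of $z$ is finite-dimensional, and $\idem\Hecke\idem$ acts
on it by a linear space of operators whose closure contains the identity.

Let $\Sigma$ be a finite set of places, including the archimedean ones, outside which $f_0$
is the unit element and all the cuspidal data involved are unramified. Let $\Hecke^\Sigma$
be the spherical Hecke algebra outside $\Sigma$. An element
$D\in\Hecke^\Sigma\otimes\mathcal A^{W_\infty}$ has a value $\hat D(z')$ at each of our
points, obtained from the Satake parameters and the infinitesimal character. This value
depends only on the conjugacy class of $z'$. By (E) there is $f\in\idem\Hecke\idem$ which
acts on each $I(z')$ as $\hat D(z')f_0$. So we need $D$ with $\hat D(z)=1$ and
$\hat D|_{\mathcal Z}=0$. By taking products we may assume that $\mathcal Z$ is given by a
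single triple $(M',\pi',S)$.

Let $O\subset\mathfrak t_\C^*$ be the $W_\infty$-orbit that represents the infinitesimal
character of $I(z)$. Only finitely many $\lambda\in S$ satisfy $\xi_{\pi'}+\lambda\in O$.
By (D) there is $t\in\Hecke^\Sigma$ with $\hat t(z)=1$ and $\hat t(M',\pi',\lambda)=0$ for
these $\lambda$. As a function of $\lambda$, the eigenvalue $\hat t(M',\pi',\lambda)$ is a
linear combination of exponentials $e^{\sprod\lambda Y}$ with $Y$ real. Hence there is
$\gamma\in\mathcal A$ such that
\[
\gamma(\xi_{\pi'}+\lambda)=\hat t(M',\pi',\lambda),\qquad\lambda\in S.
\]
It vanishes on $O\cap(\xi_{\pi'}+S)$. After adding a polynomial that is zero on
$\xi_{\pi'}+S$, we may assume that it vanishes on all of $O$. Put
\[
D=\prod_{w\in W_\infty}(t-\gamma\circ w)\in\Hecke^\Sigma\otimes\mathcal A^{W_\infty}.
\]
At $z$ every factor equals $1$, and on $\mathcal Z$ the factor with $w=1$ vanishes.
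\end{proof}

\begin{proposition}\label{prop: spectrum}
Let $L$ and $c=[(M,\pi,\mu)]$ be as in \textup{(A)}, and suppose that $\EE_L(\VV_c)$ is not
orthogonal to $L^2_{H\dist}([G])$. Then $(M,\pi,\mu+\nu)$ is of $H$-type for every
$\nu\in\aaa_{L,\C}^*$.
\end{proposition}

\begin{proof}
If $M$ were not linear, $L^2_{[M,\pi]}$ would lie in the closure of $\PE^\circ$ by
Proposition \ref{prop: support}(1). So $M$ is linear. Choose $u\in L^2_{H\dist}([G])$ and
$\idem$ such that the projection $u'$ of $u$ to $\EE_L(\VV_c)$ satisfies $\idem u'\ne0$.

Suppose that $z=(M,\pi,\mu+\nu_0)$ is not of $H$-type. Apply Lemma \ref{lem: separate},
taking for $\mathcal Z$ the union of the sets $Z(M',\pi')$ over the conjugates $(M',\pi')$
of $(M,\pi)$. By Proposition \ref{prop: support}(1), the resulting $f$ maps every
$\theta_\phi$ attached to these data into $\PE^\circ$. Hence the adjoint $f^*$ satisfies
$f^*u\perp L^2_{[M,\pi]}$, and so $f^*\idem u'=f^*u'=0$.

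On the other hand, the determinant of $f$ on $\idem I(\pi,\mu+\nu)$ is an entire function
of $\nu$ which equals $1$ at $\nu_0$. It is therefore non-zero for almost all
$\nu\in\iii\aaa_L^*$. For such $\nu$ and any irreducible $\delta\subset\VV_c$, the operator
$f$ is invertible on the subquotient $\idem\Ind(\delta,\nu)$, and so is its adjoint. By
(A), $f^*$ is injective on $\idem\,\EE_L(\VV_c)$. This is a contradiction.
\end{proof}

\section{The case of $(\GL_{2m},\Sp_m)$}\label{sec: GL}

We need only one fact about this pair. The continuity argument is that of
\cite[Lemma 7.4]{LO}.

\begin{lemma}\label{lem: GL}
If $r$ is even, then $\Speh(\tau,r)\subset L^2_{\disc,\Sp_m\dist}([\GL_{2m}])$.
\end{lemma}

\begin{proof}
Let $B'$ be the upper triangular subgroup of $\GL_{2m}$, and realize $\Sp_m$ so that
$B'\cap\Sp_m$ is a Borel subgroup. For $g$ in a Siegel set and a fixed compact set $\Omega$,
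the number of $\gamma\in\GL_{2m}(F)$ with $g^{-1}\gamma g\in\Omega$ is $\ll\delta_{B'}(g)$,
as one sees by counting the possible matrix entries. By the Cauchy--Schwarz inequality,
$\abs{fu(g)}\ll_f\delta_{B'}(g)^{1/2}\norm u_2$ for $f\in C_c(\GL_{2m}(\A))$ and $u\in L^2$.

A Siegel set of $\Sp_m$ lies in one of $\GL_{2m}$. On
$\diag(t_1,\dots,t_m,t_m^{-1},\dots,t_1^{-1})$ the character
$\delta_{B'}^{1/2}\delta_{B'\cap\Sp_m}^{-1}$ equals $\abs{t_1\cdots t_m}^{-1}$, which is
integrable where the $\abs{t_i}$ are bounded below. Hence the forms
$u\mapsto\int_{[\Sp_m]}fu$ are continuous on $L^2$. Their common kernel is a closed
invariant subspace containing $\PE^\circ$. By multiplicity one, $\Speh(\tau,r)$ is either
contained in this kernel or orthogonal to it, and (B) excludes the first possibility.
\end{proof}

\section{The main result}\label{sec: main}

\subsection{Upper bound}
Let $L^2_{\disc,H\type}([G])$ be the Hilbert sum of the spaces
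$\VV_c\subset L^2_{\disc}([G])$ with $c$ of $H$-type. A Levi subgroup is \emph{even} if it
has the form $L=\GL_{2m_1}\times\dots\times\GL_{2m_l}\times\Sp_{2m}$. For such $L$ put
\[
\mathcal D_L=\bigotimes_{a=1}^lL^2_{\disc,\Sp_{m_a}\dist}([\GL_{2m_a}])\otimes
L^2_{\disc,\Sp_m\times\Sp_m\type}([\Sp_{2m}])\subset L^2_{\disc}([L]),
\]
where the last factor is $\C$ if $m=0$. Let $\mathfrak D_{H\type}$ be the set of conjugacy
classes $\mathfrak d=[(L,\delta)]$ such that $L$ is even and $\delta$ is an irreducible
representation occurring in $\mathcal D_L$. Let $\tilde L^2([G])$ be the Hilbert sum of the
$L^2_{[M,\pi]}$ with $M$ linear, and put
\[
\tilde L^2_{\mathfrak d}([G])=\EE_L\big(L^2_{\disc,\delta}([L])\big)\cap\tilde L^2([G]),
\]
where $L^2_{\disc,\delta}$ is the $\delta$-isotypic component. In view of
\S\ref{sec: compare}, the following is \cite[Theorem 8.4]{LO}.

\begin{theorem}\label{thm: upper}
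We have
\[
L^2_{H\dist}([G])\subset
\widehat\bigoplus_{\mathfrak d\in\mathfrak D_{H\type}}\tilde L^2_{\mathfrak d}([G])
=\bigoplus_{[L]\textup{ even}}\EE_L(\mathcal D_L).
\]
\end{theorem}

\begin{proof}
Let $\tilde\VV$ be the Hilbert sum of the spaces $\VV_c\subset L^2_{\disc}([L])$ with $c$
linear. By (A), $\tilde L^2_{\mathfrak d}([G])$ is obtained by applying $\EE_L$ to the
$\delta$-isotypic part of $\tilde\VV$. The equality therefore holds if $\mathcal D_L$ is a
sum of isotypic components of $\tilde\VV$. On the general linear factors this follows from
multiplicity one. On the symplectic factor it follows from (D), which shows that the spaces
$\VV_c$ for distinct linear $c$ have no common constituent.

For the inclusion, let $\EE_L(\VV_c)$ be a summand in (A) that is not orthogonal to
$L^2_{H\dist}([G])$, with $c=[(M,\pi,\mu)]$. We must show that $L$ is even and that
$\VV_c\subset\mathcal D_L$. An affine space is not a finite union of proper affine
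subspaces. So by Proposition \ref{prop: spectrum}, $M$ is linear and there are a single
signed permutation $w$ and a single pattern $p$ for $w(M,\pi)$ such that
\[
w(\mu+\nu)\in S_p\quad\text{for all }\nu=(\nu_1,\dots,\nu_l)\in\aaa_{L,\C}^*.
\]
Give a block of $wMw^{-1}$ the label $a\ge1$ if it comes from the $a$-th general linear
factor of $L$, and the label $0$ if it comes from the symplectic factor. The corresponding
coordinate of $w(\mu+\nu)$ is $\pm\nu_a$ plus a constant in the first case, and a constant
in the second. The equations of $S_p$ now show that every singleton has label $0$, and that
the two members of a pair have the same label.

Thus each general linear factor of $L$ contains an even number of blocks of $M$. By (B) the
corresponding factor of $\VV_c$ is $\Speh(\tau,r)$ with $r$ even. In particular $L$ is
even, and Lemma \ref{lem: GL} applies to these factors. Finally, delete from $p$ the pairs
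with non-zero label. This does not change the $d_i$ or the $s_i$. What remains is a pattern
for the blocks with label $0$, and their coordinates satisfy its equations. So the component
of $c$ on the factor $\Sp_{2m}$ is of $\Sp_m\times\Sp_m$-type.
\end{proof}

\subsection{Lower bound}
Let $M=\GL_{2m_1}\times\dots\times\GL_{2m_k}$ with $\sum m_i=n$. Let
$\pi=\pi_1\otimes\dots\otimes\pi_k$, where the $\pi_i$ are pairwise inequivalent and
$\Lambda_0\ne0$ on each of them. The $\pi_i$ are self-dual \cite{FJ}, so the conjugates of
$(M,\pi)$ are its permutations. Put $\lambda^0=(\frac12,\dots,\frac12)$. We use three
further known facts.

\begin{itemize}
\item[(F)] The residues
$\lim_{\lambda\to\lambda^0}\prod_i(\lambda_i-\frac12)E(\varphi,\lambda)$,
$\varphi\in I(\pi)$, span an irreducible subrepresentation $\Pi_\pi$ of $L^2_{[M,\pi]}$. In
their cuspidal constant terms only the Weyl elements that change all $k$ signs survive, and
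these constant terms are sums of functions $\varphi'e^{-\sprod{\lambda^0}{H_{P'}}}$ with
$\varphi'\in I(\pi')$ and $\pi'$ a permutation of $\pi$
\cite[Theorem 2.1 and its proof]{GRS}.
\item[(G)] The module $I(\pi,\lambda^0)$ has a largest proper submodule. Indeed, at each
place $\pi$ induces an irreducible unitary generic representation of $\GL_{2n}$, whose
exponents lie in $(-\frac12,\frac12)$. So every local factor of $I(\pi,\lambda^0)$ is a
standard module, and any vector with non-zero image in the Langlands quotient is a
generator.
\item[(H)] The $K$-finite matrix coefficients of a rank one cuspidal intertwining operator
are quotients of entire functions of finite order (\cite{Mu}; see also \cite{GL}). They are
holomorphic on the imaginary axis \cite[IV.1.11]{MW}.
\end{itemize}

\begin{theorem}[{\cite[Theorem 8.11]{LO}}]\label{thm: lower}
We have $\Pi_\pi\subset L^2_{\disc,H\dist}([G])$.
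\end{theorem}

\begin{proof}
A conjugate $(M',\pi')$ of $(M,\pi)$ has exactly one pattern, which consists of singletons.
Thus $Z(M',\pi')=\{\lambda^0\}$. By (F) and unfolding, for $\phi\in\PW(M',\pi')$ the
projection of $\theta_\phi$ to $\Pi_\pi$ depends only on $\phi[\lambda^0]$. For all other
cuspidal data the projection is zero. Let $\mathcal N$ be the span of all the series, for
all cuspidal data, that satisfy the hypothesis of Proposition \ref{prop: support}(1). Then
$\mathcal N\subset\PE^\circ$ and $\mathcal N\perp\Pi_\pi$.

Let $\theta\in\PE^\circ$. We have to show that $\theta\perp\Pi_\pi$, and we may work modulo
$\mathcal N$.

\emph{Reduction to one conjugacy class.} Write $\theta$ as a finite sum of series
$\theta_\phi$, and let $\theta'$ be the sum of the terms attached to conjugates of
$(M,\pi)$. Apply Lemma \ref{lem: separate} to $z=(M,\pi,\lambda^0)$, with $\idem$ fixing all
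the $\phi$, and with $\mathcal Z$ the union of the sets $Z(M',\pi')$ for the other terms.
Then $f\theta\equiv\theta'$ modulo $\mathcal N$. Hence $\theta'\in\PE^\circ$, and we may
replace $\theta$ by $\theta'$.

\emph{Reduction to one datum.} Let $\phi\in\PW(M',\pi')$ for a conjugate $(M',\pi')$, and
let $w$ interchange the blocks $i$ and $i+1$. The intertwining operator $M(w,\lambda)$
depends only on $s=\lambda_i-\lambda_{i+1}$. Restrict it to the finite-dimensional space of
values of $\phi$. By (H) there is a function $\psi(s)$ with $\psi(0)=1$ such that $\psi$ and
$\psi M(w,\cdot)$ are entire of finite order. After multiplying $\psi$ by $\exp(s^N)$ for a
large $N\equiv2\bmod4$, both are bounded on vertical strips. So the formulas
\[
\phi_1[\lambda]=\psi(s)\phi[\lambda],\qquad\phi_2[w\lambda]=M(w,\lambda)\phi_1[\lambda]
\]
define elements of $\PW(M',\pi')$ and $\PW(w(M',\pi'))$. We have
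$\theta_\phi\equiv\theta_{\phi_1}$ modulo $\mathcal N$, because $s=0$ at $\lambda^0$.

Moreover $\theta_{\phi_1}=\theta_{\phi_2}$. To see this, let $L$ be the Levi subgroup
obtained by merging the two blocks, and first sum $\phi_1$ and $\phi_2$ over the cosets in
$L(F)$ only. Since $M(w^{-1},w\lambda)M(w,\lambda)=1$, the constant terms of both partial
sums along the proper parabolic subgroups of $L$ consist of the same two functions $\phi_1$
and $\phi_2$ \cite[II.1.7, IV.1.10]{MW}. The difference of the partial sums is thus cuspidal
on $L$ and orthogonal to the cusp forms, so it is zero. Adjacent transpositions generate all
permutations, so we may now assume that $\theta=\theta_\phi$ with $\phi\in\PW(M,\pi)$.

\emph{Conclusion.} On $\PW(M,\pi)$, both the period and the projection to $\Pi_\pi$ factor
through evaluation at $\lambda^0$, which is an $\Hecke$-equivariant surjection onto
$I(\pi,\lambda^0)$. The linear form on $I(\pi,\lambda^0)$ given by the period is non-zero,
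by Proposition \ref{prop: support}(2) with $q=1$. It vanishes on the submodule generated by
$\phi[\lambda^0]$, since $\theta_\phi\in\PE^\circ$. So this submodule is proper. By (G) it
is killed by every homomorphism from $I(\pi,\lambda^0)$ to an irreducible module, and in
particular by the projection to $\Pi_\pi$.
\end{proof}

\end{document}
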